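\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{bemerk}{Remark}[section]
\newcommand{\iR}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\begin{center}
{\bf\Large Bounded weak solutions of time-fractional porous medium type equations: a short proof by pseudo-parabolic regularization}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5em}
\begin{abstract}
We give a short, self-contained proof of the theorem of Wittbold, Wolejko and Zacher on bounded weak solutions of degenerate subdiffusion equations with a kernel of type $\mathcal{PC}$ and measurable, time-dependent coefficients. The proof uses a pseudo-parabolic regularization, which is solved by the Lax--Milgram lemma and the contraction principle. The nonlocal time derivative of the regularized solution is square integrable, so the equation can be tested directly. No linear subdiffusion theory, Schauder argument or regularized kernels are needed.
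\end{abstract}

\section{Introduction}
On a bounded domain $\Omega\subset\iR^d$ and a finite time interval $(0,T)$ we study
\begin{equation} \label{problem}
\left\{
\begin{aligned}
\partial_t\big(k\ast[u-u_0]\big)-\mbox{div}\big(A(t,x)\nabla \varphi(u)\big) &= f && \mbox{in }\Omega_T:=(0,T)\times\Omega,\\
u &= 0 && \mbox{on }(0,T)\times\partial\Omega,\\
u|_{t=0} &= u_0 && \mbox{in }\Omega,
\end{aligned}
\right.
\end{equation}
where $(k\ast v)(t)=\int_0^t k(t-\tau)v(\tau)\,d\tau$. The following hypotheses are in force throughout. A prime on an exponent denotes its H\"older conjugate.
\begin{itemize}
\item[{\bf (Hk)}] $k\in L_{1,\,loc}([0,\infty))$ is nonnegative and nonincreasing, and $k\ast l=1$ on $(0,T)$ for some $l\in L_p((0,T))$ with $p>1$.
\item[{\bf (HA)}] $A\in L_\infty(\Omega_T;\iR^{d\times d})$, and $(A\xi|\xi)\ge\nu|\xi|^2$ a.e.\ for all $\xi\in\iR^d$, where $\nu>0$.
\item[{\bf (H$\varphi$)}] $\varphi\in C^1(\iR)$ is nondecreasing, $\varphi(0)=0$, and $\varphi'(r)\ge\mu$ for $|r|\ge R$, where $\mu,R>0$.
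\item[{\bf (Hd)}] $u_0\in L_\infty(\Omega)$ and $f\in L_{q_1}((0,T);L_{q_2}(\Omega))$, where $q_1,q_2\in[1,\infty]$ and
\[
\beta:=1-\frac{p'}{q_1}-\frac{d}{2q_2}>0.
\]
\item[{\bf (Hf)}] $f\in L_2((0,T);H^{-1}(\Omega))$.
\end{itemize}
The model case is the time-fractional porous medium equation, where $k(t)=t^{-\alpha}/\Gamma(1-\alpha)$, $l(t)=t^{\alpha-1}/\Gamma(\alpha)$ and $\varphi(r)=|r|^{m-1}r$, with $0<\alpha<1<m$.

The main result of Wittbold, Wolejko and Zacher \cite[Theorem 6.1]{WWZ} is that \eqref{problem} has a bounded weak solution, which obeys an energy estimate and an $L_\infty$-estimate. We reprove it as Theorem \ref{main}. Our first four hypotheses follow from theirs; we do not need their assumption that $\varphi$ is strictly increasing near $0$. Condition (Hf) is used tacitly in \cite{WWZ} and is necessary for a weak solution to exist. In the estimates stated there, a square root and a dependence on $\nu$ have to be inserted. Remark \ref{compare} shows that these corrections are unavoidable.

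The proof in \cite{WWZ} starts from the linear theory of \cite{ZWH}. It treats non-degenerate $\varphi$ by Schauder's theorem and an Aubin--Lions type criterion, which is derived from Simon's theorem \cite{Si}. It then adapts the boundedness proof of \cite{Za} and reaches degenerate $\varphi$ by Minty's lemma. The time derivative of the approximate solutions is only known to lie in $H^{-1}(\Omega)$, and the estimates are justified by a further approximation of $k$, based on the theory of completely positive kernels \cite{CN}. We know of no other proof in this generality. The theorem is the starting point for the entropy solutions of \cite{SW}, and its method is extended to singular $\varphi$ and $A=I$ in \cite{KK}. The gradient flow theory of \cite{Aka} and the Galerkin construction of \cite{ASS} concern operators with a variational structure that do not depend on time.

We replace \eqref{problem} by the system
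\begin{equation} \label{reg}
u=u_0+l\ast w,\qquad w-\mbox{div}(A\nabla v)=f,\qquad v=\varphi(u)+\eps w,
\end{equation}
in which $w$ is the nonlocal time derivative of $u$. This has two advantages. First, the last two equations determine $w\in L_2(\Omega_T)$ as a Lipschitz function of $u$ whenever $\varphi$ is Lipschitz, degenerate or not. Hence Picard iteration solves \eqref{reg}. Second, $v-\varphi(u)$ has the sign of $w$, and therefore
\begin{equation} \label{sign}
w\,g(v)\ge w\,g(\varphi(u))\quad\mbox{for every nondecreasing function } g.
\end{equation}
Thus the test function $g(v)$ suits both the elliptic term and the time derivative. A compactness step and a De Giorgi iteration remain, but both are short and are proved in full.

For the ordinary time derivative, \eqref{reg} is the viscous diffusion equation of Novick-Cohen and Pego \cite{NP}, and \eqref{sign} underlies the entropy inequalities used by them and by Plotnikov \cite{Pl} for forward-backward equations. Our contribution is to use this device for \eqref{problem}. From \cite{WWZ} we keep the truncation of $\varphi$ and the idea of identifying the limit through strong convergence in $H^{-1}(\Omega)$. Running De Giorgi's iteration from an energy inequality convolved with $l$ is due to Zacher \cite{Za}.

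Section \ref{SecPre} contains a scalar convexity inequality. For Lipschitz $\varphi$, we solve \eqref{reg} and let $\eps\to0$ in Section \ref{SecEx}, and we bound the limit in Section \ref{SecBd}. Section \ref{SecMain} removes the Lipschitz condition.

\section{Preliminaries} \label{SecPre}
We write $|\cdot|_q$ for the norm of $L_q(\Omega)$ and $(\cdot,\cdot)$ for the inner product of $L_2(\Omega)$. Let $V=H^1_0(\Omega)$, normed by $|\nabla v|_2$, and let $V'=H^{-1}(\Omega)$. Put $\cV=L_2((0,T);V)$ and $\cV'=L_2((0,T);V')$. By (HA), $\cA v=-\mbox{div}(A\nabla v)$ defines a bounded coercive operator $\cA:\cV\to\cV'$. We abbreviate
\[
\Phi(r)=\int_0^r\varphi(\sigma)\,d\sigma\ge 0,\qquad K=\max\{R,|u_0|_\infty\},\qquad F=|f|_{L_{q_1}((0,T);L_{q_2}(\Omega))}.
\]

As in \cite{WWZ}, a {\em weak solution} of \eqref{problem} is a function $u\in L_2(\Omega_T)$ such that $\varphi(u)\in\cV$, the function $k\ast(u-u_0)$ belongs to $H^1((0,T);V')$ and vanishes at $t=0$, and $v=\varphi(u)$ satisfies
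\begin{equation} \label{weak}
\int_{\Omega_T}\Big(-\eta_t\,\big(k\ast[u-u_0]\big)+(A\nabla v|\nabla\eta)\Big)\,dx\,dt=\int_{\Omega_T}f\eta\,dx\,dt
\end{equation}
for all $\eta\in H^1((0,T);L_2(\Omega))\cap\cV$ with $\eta|_{t=T}=0$. Since $q_2>d/2$, we have $V\hookrightarrow L_{q_2'}(\Omega)$, so $f(t)$ acts on $V$ by integration over $\Omega$.

We use the Gagliardo--Nirenberg inequality \cite{Ni} in the following form. If $2\le r\le\infty$ and $\gamma:=d(\frac12-\frac1r)<1$, then
\begin{equation} \label{GN}
|z|_r\le C(d,r)\,|\nabla z|_2^{\gamma}\,|z|_2^{1-\gamma},\quad z\in V.
\end{equation}

The assertions of the next lemma are known. See \cite[Theorem 2.2]{CN} for the sign of $l$, and \cite[Corollary 6.1]{KSVZ} and \cite[Section 2]{ASS} for versions of the inequalities. We give a direct proof.

\begin{lemma} \label{convex}
The kernel $l$ is nonnegative. Moreover, let $G\in C^1(\iR)$ be convex with Lipschitz derivative, and let $y=a+l\ast w$ with $a\in\iR$ and $w\in L_2((0,T))$. Then, a.e.\ in $(0,T)$,
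\begin{align}
k\ast\big[G(y)-G(a)\big]&\le 1\ast\big[G'(y)w\big], \label{convk}\\
G(y)-G(a)&\le l\ast\big[G'(y)w\big]. \label{convl}
\end{align}
\end{lemma}
\begin{proof}
Each side of \eqref{convk} and \eqref{convl} is continuous as a map from $w\in L_2((0,T))$ to $L_1((0,T))$. So we may assume $w\in C_0^\infty((0,T))$. Then $y$ is smooth, $y(0)=a$, and $k\ast y'=k\ast l\ast w'=w$. For $0\le b\le t$, convexity gives
\[
\int_0^b (G\circ y)'(t-\tau)\,d\tau=G(y(t))-G(y(t-b))\le G'(y(t))\int_0^b y'(t-\tau)\,d\tau.
\]
For each $\sigma>0$ the set $\{\tau\in(0,t):k(\tau)>\sigma\}$ is, up to an endpoint, such an interval $(0,b)$. Integrating over $\sigma$ we obtain
\begin{equation} \label{convd}
k\ast(G\circ y)'\le G'(y)\,(k\ast y')=G'(y)w.
\end{equation}
Convolution with $1$ yields \eqref{convk}.

Now take $a=0$, $w\ge0$ and $G(r)=\min\{r,0\}^2$. Then \eqref{convk} forces $k\ast G(y)=0$. Hence $1\ast G(y)=l\ast k\ast G(y)=0$, that is, $l\ast w\ge0$. As this holds for all nonnegative $w\in C_0^\infty((0,T))$, we have $l\ge0$. We may therefore convolve \eqref{convd} with $l$, which gives \eqref{convl}.
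\end{proof}

\section{Existence in the Lipschitz case} \label{SecEx}
In this section and the next we assume in addition that $\varphi'\le L$ on $\iR$ for some $L>0$.

\begin{lemma} \label{regsol}
For each $\eps>0$ the system \eqref{reg} has a solution with $u,w\in L_2(\Omega_T)$ and $v\in\cV$. It satisfies
\begin{equation} \label{energy}
\eps|w|^2_{L_2(\Omega_T)}+\frac{\nu}{2}\,|v|_{\cV}^2\le |k|_{L_1((0,T))}|\Phi(u_0)|_1+\frac1{2\nu}\,|f|_{\cV'}^2.
\end{equation}
\end{lemma}
\begin{proof}
Given $u\in L_2(\Omega_T)$, the Lax--Milgram lemma provides a unique $v\in\cV$ with $v+\eps\cA v=\varphi(u)+\eps f$. Then $v$ and $w=W(u):=(v-\varphi(u))/\eps\in L_2(\Omega_T)$ solve the last two equations of \eqref{reg}. Let $\bar v,\bar w$ be the differences of the functions belonging to $u_1$ and $u_2$. For a.a.\ $t$ we have $(\bar w,\bar v)=-(A\nabla\bar v,\nabla\bar v)\le0$, and so
\[
\eps|\bar w|_2^2=(\bar w,\bar v)-\big(\bar w,\varphi(u_1)-\varphi(u_2)\big)\le L\,|\bar w|_2\,|u_1-u_2|_2.
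\]
Equip $L_2(\Omega_T)$ with the norm $|e^{-\omega t}u|_{L_2(\Omega_T)}$. By Young's convolution inequality, the map $u\mapsto u_0+l\ast W(u)$ has Lipschitz constant at most $\frac L\eps\int_0^Te^{-\omega t}l(t)\,dt$. This is less than $1$ for large $\omega$, and the fixed point solves \eqref{reg}.

Testing the second equation with $v=\varphi(u)+\eps w$ gives
\[
\int_{\Omega_T}\varphi(u)w\,dx\,dt+\eps|w|^2_{L_2(\Omega_T)}+\nu|v|_\cV^2\le\frac1{2\nu}\,|f|_{\cV'}^2+\frac\nu2\,|v|_\cV^2.
\]
For a.a.\ $x$, inequality \eqref{convk} with $G=\Phi\ge0$ shows that $\int_0^t\varphi(u)w\,d\tau\ge-|k|_{L_1((0,T))}\Phi(u_0)$ for a.a.\ $t$, and by continuity for $t=T$. This proves \eqref{energy}.
\end{proof}

\begin{satz} \label{limit}
Along some sequence $\eps_n\to0$, the solutions $(u_n,v_n,w_n)$ of Lemma \ref{regsol} satisfy
\begin{equation} \label{conv}
v_n\rightharpoonup\varphi(u)\ \mbox{ in }\cV,\qquad v_n\to\varphi(u)\ \mbox{ and }\ \varphi(u_n)\to\varphi(u)\ \mbox{ a.e.\ in }\Omega_T,
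\end{equation}
where $u$ is a weak solution of \eqref{problem}.
\end{satz}
\begin{proof}
Let $\eps_n\to0$. By \eqref{energy}, $(v_n)$ is bounded in $\cV$, and $v_n-\varphi(u_n)=\eps_nw_n\to0$ in $L_2(\Omega_T)$. Since $|r|\le R+|\varphi(r)|/\mu$, the sequence $(u_n)$ is bounded in $L_2(\Omega_T)$. Along a subsequence,
\[
u_n\rightharpoonup u\ \mbox{ in }L_2(\Omega_T),\qquad v_n\rightharpoonup v\ \mbox{ in }\cV,\qquad w_n\rightharpoonup w:=f-\cA v\ \mbox{ in }\cV'.
\]
Hence $u=u_0+l\ast w$, and $k\ast(u-u_0)=1\ast w$ has the required regularity. Likewise $k\ast(u_n-u_0)=1\ast w_n$, so an integration by parts shows that the pair $u_n,v_n$ satisfies \eqref{weak}. By weak convergence, so does the pair $u,v$. We have to identify $v$.

Let $(e_j)$ be an orthonormal basis of $L_2(\Omega)$ of Dirichlet eigenfunctions of $-\Delta$, with eigenvalues $0<\lambda_j\uparrow\infty$. Convolution with $l$ is compact on $L_2((0,T))$, being the norm limit of the Hilbert--Schmidt operators of convolution with $\min\{l,m\}$ as $m\to\infty$. Thus, for each $j$,
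\[
(u_n-u,e_j)=l\ast\langle w_n-w,e_j\rangle\to0\quad\mbox{in }L_2((0,T)).
\]
Letting first $n\to\infty$ and then $J\to\infty$ in
\[
|u_n-u|_{\cV'}^2\le\sum_{j<J}\lambda_j^{-1}\big|(u_n-u,e_j)\big|^2_{L_2((0,T))}+\lambda_J^{-1}|u_n-u|^2_{L_2(\Omega_T)},
\]
we see that $u_n\to u$ in $\cV'$. Since $0\le\varphi'\le L$, it follows that
\begin{align*}
\frac1L\,|\varphi(u_n)-\varphi(u)|^2_{L_2(\Omega_T)}&\le\int_{\Omega_T}\big(\varphi(u_n)-\varphi(u)\big)(u_n-u)\,dx\,dt\\
&\le|v_n|_\cV\,|u_n-u|_{\cV'}-\int_{\Omega_T}\big(\eps_nw_n+\varphi(u)\big)(u_n-u)\,dx\,dt\ \to\ 0.
\end{align*}
So both $\varphi(u_n)$ and $v_n$ tend to $\varphi(u)$ in $L_2(\Omega_T)$, and a.e.\ along a subsequence. In particular $v=\varphi(u)$.
\end{proof}

\section{$L_\infty$-bounds in the Lipschitz case} \label{SecBd}
Let $u$ be the solution from Theorem \ref{limit}. We first derive an energy inequality for its truncations. We also truncate from above. This makes the passage to the limit immediate and supplies the starting bound for the iteration.

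\begin{lemma} \label{trunc}
Let $K\le\kappa<N$ and $z=(\min\{u,N\}-\kappa)_+$. Then $z\in\cV$ and
\begin{equation} \label{truncineq}
\frac12\,|z|_2^2+\nu\mu\;l\ast|\nabla z|_2^2\le l\ast|fz|_1\quad\mbox{a.e.\ in }(0,T).
\end{equation}
\end{lemma}
\begin{proof}
Put $G(r)=\int_0^r(\min\{\sigma,N\}-\kappa)_+\,d\sigma$. This function is admissible in Lemma \ref{convex}, with $G(u_0)=0$ and $G\ge\frac12(G')^2$. Since $\varphi'\ge\mu$ on $[\kappa,N]$, we can write $G'=g\circ\varphi$, where $g=\varphi^{-1}-\kappa$ on $[\varphi(\kappa),\varphi(N)]$ and $g$ is extended continuously by constants. The function $g$ is bounded and piecewise $C^1$, with $g(0)=0$ and $0\le g'\le1/\mu$. By the chain rule, $z=g(\varphi(u))$ and $g(v_n)$ belong to $\cV$, and
\[
(A\nabla v_n|\nabla g(v_n))\ge\nu g'(v_n)|\nabla v_n|^2\ge\nu\mu|\nabla g(v_n)|^2.
\]
Test $w_n+\cA v_n=f$ with $g(v_n)$ at a fixed time. By \eqref{sign} we get
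\[
\big(G'(u_n),w_n\big)+\nu\mu|\nabla g(v_n)|_2^2\le|fg(v_n)|_1\quad\mbox{a.e.\ in }(0,T).
\]
Convolving with $l$ and applying \eqref{convl} for a.a.\ $x$, we arrive at
\[
\frac12\,|g(\varphi(u_n))|_2^2+\nu\mu\;l\ast|\nabla g(v_n)|_2^2\le l\ast|fg(v_n)|_1\quad\mbox{a.e.\ in }(0,T).
\]
By \eqref{conv}, $g(\varphi(u_n))$ and $g(v_n)$ converge to $z$ boundedly and a.e. So the first and the last term converge for a.a.\ $t$, by dominated convergence. Also $g(v_n(\tau))\to z(\tau)$ in $L_2(\Omega)$ for a.a.\ $\tau$, whence $|\nabla z(\tau)|_2\le\liminf_n|\nabla g(v_n(\tau))|_2$. Fatou's lemma for the middle term now gives \eqref{truncineq}.
\end{proof}

\begin{satz} \label{bound}
We have $|u|_{L_\infty(\Omega_T)}\le K+C_0F$, where $C_0$ depends only on $p$, $q_1$, $q_2$, $|l|_{L_p((0,T))}$, $T$, $d$, $\nu\mu$ and $|\Omega|$. In particular, $C_0$ does not depend on $L$.
\end{satz}
\begin{proof}
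All constants below depend only on the listed quantities. Set
\[
s=2+\frac{4\beta}{d},\qquad\theta=1-\frac{p'}{q_1}\in(0,1],\qquad E(z)=\esssup_{(0,T)}\Big(|z|_2^2+l\ast|\nabla z|_2^2\Big).
\]
We claim that for nonnegative $z\in\cV$ with $E(z)<\infty$,
\begin{equation} \label{source}
l\ast|f|_1\le CF,\qquad l\ast|fz^s|_1\le CF\,E(z)^{s/2}\qquad\mbox{a.e.\ in }(0,T).
\end{equation}
The first bound is H\"older's inequality, as $q_1>p'$. For the second, take $r=sq_2'$ in \eqref{GN}. Then $\gamma s=2\beta+d/q_2=2\theta<s$, so $\gamma<1$ and
\[
|fz^s|_1\le|f|_{q_2}|z|_r^s\le C\,|f|_{q_2}\,|\nabla z|_2^{2\theta}\,E(z)^{s/2-\theta}.
\]
Split $l=l^{1-\theta}l^\theta$ and use H\"older's inequality with $\frac{1-\theta}{p}+\frac1{q_1}+\theta=1$. This gives
\[
l\ast\big(|f|_{q_2}|\nabla z|_2^{2\theta}\big)\le|l|_{L_p((0,T))}^{1-\theta}\,F\,\big(l\ast|\nabla z|_2^2\big)^\theta\le CF\,E(z)^\theta,
\]
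and \eqref{source} follows.

For $h>0$ and $j=0,1,2,\ldots$ put
\[
\kappa_j=K+h-2^{-j}h,\qquad z_j=\frac1h\,\big(\min\{u,K+2h\}-\kappa_j\big)_+.
\]
Then $z_0\le2$ and $z_{j+1}=(z_j-2^{-j-1})_+\le2^{(j+1)(s-1)}z_j^s$. Lemma \ref{trunc} gives $E(z_j)\le\frac Ch\esssup\,(l\ast|fz_j|_1)$, so by \eqref{source}
\[
E(z_0)\le\frac{C_1F}{h},\qquad E(z_{j+1})\le\frac{C_1F}{h}\,2^{j(s-1)}E(z_j)^{s/2}.
\]
Since $s>2$, there is $\rho\in(0,1)$ with $2^{s-1}\rho^{s/2}=\rho$. Let $C_0=C_1/\rho$ and $h>C_0F$. Then $E(z_j)\le\rho^j$ by induction. As $z_j\ge h^{-1}(\min\{u,K+2h\}-K-h)_+$ for all $j$, we conclude that $u\le K+h$ a.e. Letting $h\downarrow C_0F$ gives the upper bound.

The triples $(-u_n,-v_n,-w_n)$ solve \eqref{reg} with data $-u_0$, $-f$ and nonlinearity $r\mapsto-\varphi(-r)$. Hence the same bound holds for $-u$.
\end{proof}

\section{Bounded weak solutions in the general case} \label{SecMain}
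We now drop the upper bound on $\varphi'$.

\begin{satz} \label{main}
Assume (Hk), (HA), (H$\varphi$), (Hd) and (Hf). Then \eqref{problem} has a weak solution $u\in L_\infty(\Omega_T)$ with
\begin{align}
\big|\partial_t\big(k\ast[u-u_0]\big)\big|_{\cV'}+|\varphi(u)|_{L_2((0,T);H^1(\Omega))}&\le M_1\Big(|\Phi(u_0)|_1^{1/2}+|f|_{\cV'}\Big), \label{est1}\\
|u|_{L_\infty(\Omega_T)}&\le\max\{R,|u_0|_\infty\}+C_0F. \label{est2}
\end{align}
Here $M_1$ depends only on $\nu$, $|A|_{L_\infty(\Omega_T)}$, $|k|_{L_1((0,T))}$, $d$ and $\Omega$, and $C_0$ is the constant of Theorem \ref{bound}.
\end{satz}
\begin{proof}
Put $M=K+C_0F\ge R$. Let $\tilde\varphi$ agree with $\varphi$ on $[-M,M]$ and continue along the tangents at $\pm M$. Then $\tilde\varphi$ is Lipschitz and satisfies (H$\varphi$) with the same $\mu$ and $R$. Theorems \ref{limit} and \ref{bound} give a weak solution $u$ for $\tilde\varphi$ with $|u|\le M$. Thus $\tilde\varphi(u)=\varphi(u)$, so $u$ solves \eqref{problem} and satisfies \eqref{est2}.

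Since $|u_0|\le M$, the modification does not change $\Phi(u_0)$. The bound for $\varphi(u)$ in \eqref{est1} therefore follows from \eqref{energy}, \eqref{conv} and Poincar\'e's inequality. The bound for the first term follows from $\partial_t(k\ast[u-u_0])=f-\cA\varphi(u)$.
\end{proof}

\begin{bemerk} \label{compare}
{\em
We compare Theorem \ref{main} with Theorem 6.1 as worded in the arXiv version of \cite{WWZ}.

(i) The proof there uses $f\in L_2(\Omega_T)$. This implies (Hf), with $|f|_{\cV'}\le C(\Omega)|f|_{L_2(\Omega_T)}$. Conversely, if a weak solution exists, then $f=\partial_t(k\ast[u-u_0])+\cA\varphi(u)\in\cV'$. So (Hf) excludes no case in which the conclusion can hold.

(ii) Estimate \eqref{est2} implies the bound $C(1+\max\{R,|u_0|_\infty\})$ stated there, with $C=\max\{1,C_0F\}$. The parameter $\nu$ enters the proof in \cite{WWZ} but is missing from the list of arguments of $C$. It cannot be omitted. Indeed, take $A=\nu I$, $\varphi(r)=r$, $u_0=0$ and an unbounded $f=f(x)$. A bound uniform in $\nu$ would produce, as $\nu\to0$, a bounded weak-$*$ limit equal to $(1\ast l)(t)f(x)$, which is absurd.

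(iii) The energy estimate is stated there with the right-hand side
\begin{equation} \label{printed}
M_1\big(|u_0|_2+|\Phi(u_0)|_1+|f|_{L_2(\Omega_T)}\big),
\end{equation}
whereas its proof yields $|\Phi(u_0)|_1^{1/2}$ as the middle term. That version follows from \eqref{est1}. So does \eqref{printed} itself if $M_1$ may also depend on $L_0=\max\{\varphi'(r):|r|\le|u_0|_\infty\}$, because $\Phi(u_0)\le L_0u_0^2/2$.

With $M_1$ independent of $\varphi$, the bound \eqref{printed} is false. Take $\Omega=(0,\pi)$, $A=1$, $f=0$, $k(t)=l(t)=(\pi t)^{-1/2}$, $\varphi(r)=nr$ and $u_0=n^{-1}\sin x$. Then \eqref{printed} is $O(1/n)$, so the functions $\xi_n=\frac{2n}{\pi}\int_0^\pi\varphi(u)\sin x\,dx$ would be bounded in $L_2((0,T))$. Testing the equation with $\sin x$ and convolving with $l$ gives $\xi_n/n+l\ast\xi_n=1$. A weak limit point $\xi\in L_2((0,T))$ would satisfy $l\ast\xi=1$, hence $\xi=k$. But $k\notin L_2((0,T))$.
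}
\end{bemerk}

\end{document}
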